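# An exact fluctuation-dissipation relation for projections of singular steady states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady state of a dissipative chaotic system usually has no density, so the standard derivation of the fluctuation-dissipation theorem does not apply. It has been argued that the theorem is restored by projecting onto a few variables. We prove a precise form of this claim for uniformly hyperbolic attractors and typical smooth observations with $m$ components. If the correlation dimension exceeds $\max(m+2,2m)$, one square-integrable conjugate variable gives the exact linear response at all times, stable contribution included. It does so for all polynomials of bounded degree in the observed variables, and for all square-integrable functions supported in a given compact set where the observed density is positive. We also obtain linear and nonlinear response in total variation, with no transversality assumption. For scalar observations the dimension thresholds are optimal. A projected density alone is not sufficient, as the dissipative baker map shows.

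## 1. Introduction

The fluctuation-dissipation theorem (FDT) expresses the mean response to a weak perturbation as a time correlation of the unperturbed motion [1,2]. It is derived by integrating by parts against the invariant density. Chaotic dissipative systems generally lack such a density. Ruelle proved that hyperbolic attractors nevertheless respond linearly, but in his formula only the unstable part of the perturbation appears as a correlation function [3,4]. The stable part can have resonances of its own [5].

Colangeli, Rondoni and Vulpiani [6] proposed that this obstacle disappears when only a few variables are observed, because marginals of singular measures tend to be regular (see also [7]). Their evidence was numerical and concerned the existence of projected densities for the baker and Hénon maps.

The closest rigorous results are of three kinds.

- Marginals are absolutely continuous for coupled cat maps and perturbed billiards [8,9]. Typical projections of a measure of large dimension are regular [10,11]. These results concern the steady state rather than its response.
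- Baladi, Kuna and Lucarini [12] proved Hölder response for discontinuous observables. They obtained differentiability for thresholds whose level set satisfies a geometric compatibility condition with the stable cones. Porte [13] treated Dirac observables under a geometric condition. The fluctuation-dissipation formula of [12] holds in the sense of distributions.
- Ruelle [14] and Wormell [15] developed the idea that a large stable dimension smooths the singularities caused by tangencies. Wormell also proved mixing of measures conditioned on an observation, for certain baker maps [16].

In this paper we prove two theorems. The first gives the Taylor expansion of the projected response anticipated in [6]. It replaces the geometric conditions of [12,13] by large dimension and typicality, and covers all bounded measurable functions of the observation. The second is an FDT whose conjugate variable is a square-integrable function, independent of both the time and the observable. To our knowledge, no such relation was known for singular steady states and general perturbations.

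Section 2 recalls the known response formulae and states the theorems. Section 3 proves them and examines two maps that mark their limits. Section 4 concludes.

## 2. Response formulae for chaotic dissipative systems

Let $M$ be a compact manifold, embedded in the unit ball of $\mathbb R^d$. Let $f$ be a $C^\infty$ diffeomorphism of $M$ with a topologically mixing, uniformly hyperbolic attractor $\Lambda$ of unstable dimension $d_u\ge1$. Let $\mu$ be its SRB measure, and write $\langle\varphi\rangle=\mu(\varphi)$. We use Markov partitions, the closing lemma and exponential mixing of Gibbs measures as in [17]. Constants $C,c>0$ and $\theta\in(0,1)$ may change from line to line.

The energy of a measure and the correlation dimension of $\mu$ are

$$
I_s(\nu)=\iint|x-x'|^{-s}\,d\nu(x)\,d\nu(x'),\qquad D=\sup\{s:I_s(\mu)<\infty\}.
$$

Conditional densities on unstable manifolds are bounded, so $D\ge d_u$.

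### 2.1. Known formulae

An impulsive perturbation moves the state along the flow $e^{\varepsilon X}$ of a smooth vector field $X$. The linear response of a smooth $\varphi$ at time $t\ge0$ is $\langle X(\varphi\circ f^t)\rangle$. Splitting $X=X^s+X^u$ into stable and unstable components, Ruelle [3,4] showed that

$$
\langle X(\varphi\circ f^t)\rangle=\langle\nabla\varphi\cdot v_t\rangle+\langle\varphi\;g_u\circ f^{-t}\rangle. \tag{1}
$$

Here $v_t=(Df^tX^s)\circ f^{-t}$ satisfies $|v_t|\le C\theta^t$, and $g_u=-\operatorname{div}^uX^u$ is Hölder continuous with zero mean.

For a $C^\infty$ family $f_\varepsilon$ with $f_0=f$ and $\partial_\varepsilon f_\varepsilon|_0=X\circ f$, the sum of (1) over $t\ge0$ is the derivative at $0$ of the SRB average $\mu_\varepsilon(\varphi)$. Moreover, $\mu_\varepsilon$ is the image of a measure on $\Lambda$ under a conjugacy. For each $p$ and small $\varepsilon$, the conjugacy is $C^p$ in $\varepsilon$ with values in a Hölder space, and the measure is $C^p$ with values in its dual [3]. The chain rule therefore gives

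$$
|\partial_\varepsilon^p\,\mu_\varepsilon(\varphi)|\le C_p\|\varphi\|_{C^{p+1}}. \tag{2}
$$

If $\mu$ had a smooth positive density $\varrho$, one could instead write the response as $\langle(\varphi\circ f^t)B\rangle$ with $B=-\operatorname{div}(\varrho X)/\varrho$ [2]. We seek such a $B$ for singular $\mu$.

### 2.2. Projected formulae

An *observation* is a smooth map $Y:\mathbb R^d\to\mathbb R^m$. We write $y_t=Y(f^tx)$, and $Y_*\nu$ for the image of a measure $\nu$.

To define typical observations, fix $\psi_j\in C_c^\infty(\mathbb R^d)$ with $\sum_j\|\psi_j\|_{C^k}<\infty$ for all $k$, such that:

- **(P1)** On $M$, every polynomial of degree at most 3 is a finite linear combination of the $\psi_j$.
- **(P2)** For every open $O$ and every $k$, the $\psi_j$ supported in $O$ span a $C^k$-dense subspace of $C_c^\infty(O)$.

One obtains such a family by rescaling cut-off monomials and countable dense sets of functions supported in rational balls. Put

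$$
Y=Y_0+\sum_j\xi_j\psi_j ,
$$

with $\xi_j$ independent standard Gaussian vectors in $\mathbb R^m$. A statement holds for *typical* $Y$ if it holds almost surely for every smooth, compactly supported $Y_0$. The $\psi_j$ may be arbitrarily small, and this notion implies prevalence in the sense of [18].

We write $\mathbb E$ for expectation over $Y$, $H^\alpha$ for the Sobolev spaces on $\mathbb R^m$, and $\|\cdot\|$ for the norm of $L^2(\mathbb R^m)$ or of operators on it. Constants in almost sure statements may depend on $Y$.

**Theorem 1.** *Let $\mu_\varepsilon$ be either*

*(i) the state $(f^t\circ e^{\varepsilon X})_*\mu$ at a fixed time $t\ge0$ after a kick, or*

*(ii) the SRB measure of $f_\varepsilon$.*

*Suppose that $s>0$ and $I_s(\mu_\varepsilon)$ is bounded for small $\varepsilon$. Let $n\ge1$ and $\alpha<(s-m)/2-n$. For typical $Y$ there are $u_0,\dots,u_n\in H^\alpha$ such that*

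$$
Y_*\mu_\varepsilon=\sum_{l=0}^n\varepsilon^lu_l+o(\varepsilon^n)\quad\text{in }H^\alpha. \tag{3}
$$

*If $D>m+2$, the coefficient $u_1$ in case (i), denoted $r_t$, satisfies $\|r_t\|\le C\theta^t$. In case (ii) with $s>m+2$, one has $u_1=\sum_{t\ge0}r_t$.*

The energy hypothesis holds for all $s<D$ in case (i). In case (ii) it holds at least for all $s<d_u$, since the bound on unstable densities is uniform in $\varepsilon$.

If $s>m+2n$, then (3) holds in $L^2$, and hence in total variation because the supports are bounded. In particular, for $D>m+2$ every locally square-integrable $A$ has the impulse response

$$
R_A(t)=\frac{d}{d\varepsilon}\big\langle A(Y(f^te^{\varepsilon X}x))\big\rangle\Big|_{\varepsilon=0}=\int A\,r_t\,dy .
$$

For $m=1$, thresholds lie locally in $H^\gamma$ for all $\gamma<1/2$, and measures in $H^{-\gamma}$ have no atoms. Thus $s>2$ already gives linear response for all thresholds, critical values included.

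For compact $K\subset\mathbb R^m$ and an integer $q\ge0$, define the Hilbert space of observables

$$
V_{K,q}=L^2(K)\oplus\{\text{polynomials of degree}\le q\}.
$$

Functions in $L^2(K)$ are extended by zero, and the polynomials carry any fixed inner product.

**Theorem 2.** *Let $D>\max(m+2,2m)$. For typical $Y$, the measure $Y_*\mu$ has a continuous density $\rho$, and the following holds for every compact $K\subset\{\rho>0\}$ and every $q$. There are $b_k\in V_{K,q}$, $k\in\mathbb Z$, with norms decaying exponentially in $|k|$, such that*

$$
B=\sum_{k\in\mathbb Z}\big(b_k(y_k)-\langle b_k(y_k)\rangle\big)\in L^2(\mu)
$$

*satisfies*

$$
R_A(t)=\langle A(y_t)\,B\rangle\qquad\text{for all }t\ge0\text{ and all }A\in V_{K,q}. \tag{4}
$$

The set $K$ may carry probability arbitrarily close to one, and $X$ need not be tangent to the attractor.

There are two immediate consequences. If $I_s(\mu_\varepsilon)$ is bounded for some $s>m+2$ in case (ii), we have the Green–Kubo formula

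$$
\frac{d}{d\varepsilon}\mu_\varepsilon(A\circ Y)\Big|_{\varepsilon=0}=\sum_{t\ge0}\langle A(y_t)B\rangle .
$$

Also, the Cauchy–Schwarz inequality gives, for all $T$ and all $A_t\in V_{K,q}$,

$$
\Big|\sum_{t=0}^TR_{A_t}(t)\Big|^2\le\langle B^2\rangle\,\operatorname{Var}\Big(\sum_{t=0}^TA_t(y_t)\Big). \tag{5}
$$

This is a deterministic counterpart of the fluctuation-response inequality for stochastic systems [19].

## 3. Projection analysis

We first control the response at each time. We then show that the two-time covariances of the observation form a Fredholm system, that this system is typically nondegenerate, and that it can be solved for the $b_k$.

### 3.1. The projected response

The first lemma is the classical energy estimate for projections [10,11], made uniform over smooth weights.

**Lemma 1.** *Let $\nu$ be a probability measure on $M$, let $w$ be bounded and measurable, and let $s>0$ and $\beta=(s-m)/2$. Then*

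$$
\mathbb E\sup_{\|\psi\|_{C^{d+1}}\le1}\|Y_*(\psi w\nu)\|_{H^\beta}^2\le C\,I_s(|w|\nu).
$$

*Proof.* By (P1), $|\mathbb E\,e^{ik\cdot(Y(x)-Y(x'))}|\le e^{-c|k|^2|x-x'|^2}$. Integrating against $(1+|k|^2)^\beta dk$ gives at most $C|x-x'|^{-s}$. This proves the bound for $\psi=1$, and hence for each $\psi=e^{il\cdot x}$.

On the unit ball, a general $\psi$ has a Fourier series $\sum_{l\in\mathbb Z^d}c_le^{il\cdot x}$ with $|c_l|\le C(1+|l|)^{-d-1}$. Minkowski's inequality completes the proof. ∎

*Proof of Theorem 1.* Bound (2) also holds in case (i), by the chain rule. Put $\beta=(s-m)/2$ and $\kappa=\beta-\alpha-n>0$.

Let $U_j(\varepsilon)$ be the part of $Y_*\mu_\varepsilon$ with frequencies $2^j\le1+|k|<2^{j+1}$. Use the Hilbert norm $[U]=(\mathbb E\|U\|_{H^\alpha}^2)^{1/2}$. Apply Lemma 1, and apply (2) to $\varphi=e^{-ik\cdot Y}$, recalling that $\|Y\|_{C^{p+1}}$ has all moments. This gives

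$$
[U_j]\le C2^{j(\alpha-\beta)},\qquad[U_j^{(p)}]\le C_p2^{j(\alpha+m/2+p+1)} .
$$

The suprema $M_l$ of the $l$-th derivatives on a fixed interval obey the interpolation inequality $M_l\le C(M_0+M_0^{1-l/p}M_p^{l/p})$. Choose $p>n+1$ with $(n+1)(\beta+m/2+1)/p\le\kappa/2$. Then

$$
[U_j^{(l)}]\le C2^{j(l-n-\kappa/2)},\qquad0\le l\le n+1 .
$$

For $0<\gamma<\min(1,\kappa/2)$ it follows that

$$
[U_j^{(n)}(\tau)-U_j^{(n)}(0)]\le C2^{-j(\kappa/2-\gamma)}|\tau|^\gamma .
$$

Integrating over the parameter interval, set

$$
Z_j=\sum_{l\le n}\|U_j^{(l)}(0)\|_{H^\alpha}+\int\frac{\|U_j^{(n)}(\tau)-U_j^{(n)}(0)\|_{H^\alpha}}{|\tau|^{1+\gamma/2}}\,d\tau .
$$

Then $\sum_j\mathbb EZ_j<\infty$, so $\sum_jZ_j<\infty$ almost surely. The order-$n$ Taylor remainder of $U_j$ is at most $|\varepsilon|^{n+\gamma/2}Z_j$. Summing over $j$ proves (3).

Now let $D>m+2$. By (1),

$$
r_t=-\operatorname{div}Y_*(DY\,v_t\,\mu)+Y_*(g_u\circ f^{-t}\,\mu).
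$$

Lemma 1 with $s=m+2$, taking the entries of $DY$ as weights $\psi$, bounds the expected $L^2$ norm of the first term by $C\theta^t$.

The second term has bounded expected $H^1$ norm by the same lemma. By mixing, its Fourier transform is at most $C\theta^t(1+|k|)(1+\|Y\|_{C^1})$. Splitting at $|k|=N$ bounds its expected $L^2$ norm by $C(\theta^tN^{1+m/2}+N^{-1})$.

Optimizing in $N$ gives $\mathbb E\|r_t\|\le C\theta^t$. The Borel–Cantelli lemma gives almost sure exponential decay. Finally, $u_1$ and $\sum_tr_t$ agree on smooth test functions by Ruelle's formula, so they are equal. ∎

Only the linear polynomials in (P1) were used. Theorem 1 therefore also holds for Lebesgue almost every linear projection.

### 3.2. Two-time statistics

Call an invariant probability measure $\nu$ on $\Lambda$ *admissible* if $I_s(\nu)<\infty$ for some $s>2m$, and

$$
|\operatorname{Cov}_\nu(\varphi\circ f^t,\varphi')|\le C\theta^{|t|}\|\varphi\|_{\rm Lip}\|\varphi'\|_{\rm Lip}.
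$$

By Lemma 1 and the Sobolev embedding, $Y_*\nu$ then has a Hölder density $\rho_\nu$ almost surely. Define bounded operators $\Gamma_t$ on $L^2(\mathbb R^m)$ by

$$
(A,\Gamma_tA')=\operatorname{Cov}_\nu(A(y_t),A'(y_0)).
$$

**Lemma 2.** *If $\nu$ is admissible, there is $a>0$ such that, for typical $Y$,*

$$
\|\Gamma_t\|_{L^2\to H^a}\le C\theta^{|t|}\qquad(t\ne0).
$$

*Proof. Close returns.* We first show that, for some $b>0$ and all $t\ne0$,

$$
\nu\{|f^tx-x|<r\}\le Cr^b. \tag{6}
$$

By invariance we may take $t>0$. Finite energy implies that balls of radius $r$ have measure at most $Cr^{s/2}$. By the closing lemma, the set in (6) lies within distance $Cr$ of at most $C^t$ periodic points. Its measure is thus at most $C^tr^{s/2}$, which suffices when $t\le c\log(1/r)$ with $c$ small.

For a second bound, cover $\Lambda$ by $O(r^{-d})$ grid cubes $Q$ of side $r$. Take $1/r$-Lipschitz cutoffs $\varphi_Q$, equal to 1 within distance $r$ of $Q$ and zero beyond distance $2r$. By mixing, the measure in (6) is at most

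$$
\sum_Q\nu(\varphi_Q\cdot\varphi_Q\circ f^t)\le Cr^{s/2}+Cr^{-d-2}\theta^t .
$$

For $t>c\log(1/r)$, apply this with a small positive power of $r$ in place of $r$. This proves (6).

*High frequencies.* Let $\Pi_N$ be the projection onto frequencies $|k|>N$. Let $F$ be the set where the cubes containing $x$ and $f^tx$ are less than $r$ apart. Split the form $\nu(A(y_t)A'(y_0))$ into the contribution of $F$ and those of the sets

$$
S=Q'\cap f^{-t}Q,\qquad\operatorname{dist}(Q,Q')\ge r .
$$

By Cauchy–Schwarz, the contribution of $F$ has norm at most $\|\rho_\nu\|_\infty^{1/2}\|Y_*(1_F\nu)\|_\infty^{1/2}$. For $2m<s'<s$, Hölder's inequality gives

$$
I_{s'}(1_F\nu)\le I_s(\nu)^{s'/s}\,\nu(F)^{2(1-s'/s)} .
$$

By Lemma 1 and (6), the expected norm of this contribution is at most $Cr^{b'}$ for some $b'>0$.

For a set $S$, choose a unit vector $e$ with $e\cdot(v-v')\ge r$ for all $v\in Q$, $v'\in Q'$. Given distinct $x,x'\in S$, put $z=f^tx$, $z'=f^tx'$ and $e'=(z-z')/|z-z'|$. The cubic

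$$
P(v)=\big(e\cdot(v-x)\big)\big(e\cdot(v-x')\big)\big(e'\cdot(v-z')\big)
$$

has bounded coefficients, vanishes at $x,x',z'$, and satisfies $P(z)\ge r^2|z-z'|$. A similar cubic exists with the two pairs exchanged. By (P1) and Cauchy–Schwarz, the Gaussian variable

$$
k\cdot(Y(z)-Y(z'))+k'\cdot(Y(x)-Y(x'))
$$

therefore has variance at least $cr^4(|k|^2|z-z'|^2+|k'|^2|x-x'|^2)$.

The kernel $p_S$ of this contribution is the image of $1_S\nu$ under $(y_t,y_0)$. Gaussian integration gives

$$
\mathbb E\iint|k|^{s-2m}|\hat p_S(k,k')|^2\,dk\,dk'\le Cr^{-2s}\iint\frac{d\nu(x)\,d\nu(x')}{|z-z'|^{s-m}|x-x'|^m}\le Cr^{-2s}I_s(\nu).
$$

The last step uses Hölder's inequality and invariance. Thus, after applying $\Pi_N$, the expected Hilbert–Schmidt norm is at most $Cr^{-s}N^{-(s-2m)/2}$.

Sum over the $O(r^{-2d})$ sets $S$ and take $r=N^{-c}$ with $c$ small. The product of the means has kernel $\rho_\nu\otimes\rho_\nu$ and is controlled by Lemma 1. We obtain, for some $a_1>0$,

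$$
\mathbb E\|\Pi_N\Gamma_t\|\le CN^{-a_1}\qquad\text{uniformly in }t\ne0. \tag{7}
$$

*Low frequencies.* Mixing, applied to $e^{ik\cdot Y}$ and $e^{ik'\cdot Y}$, bounds the expected Hilbert–Schmidt norm of $(1-\Pi_N)\Gamma_t(1-\Pi_N)$ by $CN^{m+2}\theta^{|t|}$. Together with (7) and $\Gamma_t^*=\Gamma_{-t}$, optimization in $N$ gives $\mathbb E\|\Gamma_t\|\le C\theta^{|t|}$.

Taking the geometric mean with (7) gives $\mathbb E\|\Pi_N\Gamma_t\|\le C\theta^{|t|}N^{-a_1/2}$. Sum over dyadic $N$ with $a<a_1/2$, and apply the Borel–Cantelli lemma. ∎

For functions with summable covariances, define the seminorm $\sigma_\nu$ by

$$
\sigma_\nu(\varphi)^2=\sum_{t\in\mathbb Z}\operatorname{Cov}_\nu(\varphi\circ f^t,\varphi)=\lim_{n\to\infty}\frac1n\operatorname{Var}_\nu\Big(\sum_{t=0}^{n-1}\varphi\circ f^t\Big).
$$

Lemma 2 gives $\sigma_\nu(A\circ Y)\le C\|A\|$.

Only the values of an observable on the bounded set $Y(M)$ matter. The same covariances therefore define operators $G_t^\nu$ on $V=V_{K,q}$. These are compact for $t\ne0$, by Lemma 2 and Rellich's theorem. Up to finite rank, $G_0^\nu$ is multiplication by $\rho_\nu$ on $L^2(K)$. If $\rho_\nu>0$ on $K$, it follows that

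$$
G^\nu(z)=\sum_{t\in\mathbb Z}G_t^\nu z^t \tag{8}
$$

is a fixed invertible operator plus a compact one, and is analytic on an annulus around $|z|=1$. In particular,

$$
\ker G^\nu(1)=\{A\in V:\sigma_\nu(A\circ Y)=0\}
$$

is finite dimensional.

### 3.3. Nondegeneracy of the fluctuations

We must show that, for $\nu=\mu$, this kernel contains only constants. A perturbation argument for one fixed $A$ is not enough, because the kernel moves with $Y$. We confine the kernel using invariant measures that avoid an open set, and then vary $Y$ in that set.

From now on fix $\max(m+2,2m)<s<D$ and $\beta=(s-m)/2$.

**Lemma 3.** *There are admissible measures $\nu_i$, with increasing supports $\Lambda_i$, such that:*

*(a) $\nu_i\to\mu$ weakly and $\sup_iI_s(\nu_i)<\infty$.*

*(b) $\nu_{i+1}(\Lambda_i)=0$.*

*(c) For each $\kappa\in(0,1)$, all sufficiently large $i$, and all Lipschitz $\varphi$,*

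$$
\sigma_{\nu_i}(\varphi)+|\nu_i(\varphi)-\mu(\varphi)|\le C_{i,\kappa}\,\sigma_\mu(\varphi)^{1-\kappa}\|\varphi\|_{\rm Lip}^\kappa .
$$

*Proof.* Code $\Lambda$ by a mixing subshift $\Sigma$ of paths in a finite graph, with shift $T$. The coding is Hölder and one-to-one $\mu$-almost everywhere. We use the same symbols for measures on $\Sigma$ and their images.

The conditional probability $g$ of the next symbol given the past is Hölder and bounded below by some $g_{\min}>0$. The measure $\mu$ is the unique invariant measure with these conditional probabilities [17].

Choose a simple cycle in the graph and a vertex of it with an outgoing edge outside the cycle. Define $\Sigma_L$ by one rule: a path that reaches this vertex after $L$ consecutive cycle edges must take an edge outside the cycle. These subshifts increase with $L$.

They are mixing for large $L$. Indeed, every allowed word extends to one that begins and ends with edges outside the cycle. Since the graph is primitive, two such words can be joined by paths of every large length that use an outside edge at bounded intervals.

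Modify $g$ only when the rule applies, by deleting the forbidden edge and renormalizing. This defines an exponentially mixing Gibbs measure $\nu_L$ on $\Sigma_L$. The rule applies at most once in any $L$ consecutive steps, and each application multiplies $g$ by at most $1/g_{\min}$. Bounded distortion gives, for cylinders $W$ of length $n$,

$$
\nu_L(W)\le Ce^{Cn/L}\mu(W), \tag{9}
$$

with $C$ independent of $L$.

The rule applies at a given time with probability at most $1/L$. Hence every weak limit of the $\nu_L$ has conditional probabilities $g$, and equals $\mu$.

Applying (9) to cylinders of length $O(\log(1/r))$ and diameter less than $r$ gives

$$
(\nu_L\otimes\nu_L)\{|x-x'|<r\}\le Cr^{-C/L}(\mu\otimes\mu)\{|x-x'|<3r\}.
$$

Since $s<D$, this proves (a) for large $L$.

The support of $\nu_L$ is closed, invariant and $\mu$-null. By weak convergence, its $\nu_{L'}$-measure is less than one for large $L'$. By ergodicity, that measure is zero. A subsequence therefore satisfies (b).

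For (c), normalize $\|\varphi\|_{\rm Lip}=1$ and put $\delta=\sigma_\mu(\varphi)$. The martingale–coboundary decomposition of Sinai and Gordin [17,20] gives, on $\Sigma$,

$$
\varphi=\mu(\varphi)+u\circ T-u+\eta .
$$

Here $u$ and $\eta$ have uniformly bounded Hölder norms, and the $\eta\circ T^t$ are orthogonal in $L^2(\mu)$. Thus $\|\eta\|_{L^2(\mu)}=\delta$.

Approximating $\eta$ on cylinders and using (9), we find for every $n$ that

$$
\|\eta\|_{L^2(\nu_L)}\le Ce^{Cn/L}(\delta+\theta^n).
$$

For large $L$, optimizing in $n$ bounds this by $C\delta^{1-C/L}$. Finally, $\nu_L(\varphi)-\mu(\varphi)=\nu_L(\eta)$, and

$$
\sigma_{\nu_L}(\varphi)^2=\sigma_{\nu_L}(\eta)^2\le\sum_t\min\big(\|\eta\|_{L^2(\nu_L)}^2,\,C_L\theta_L^{|t|}\big)\le C_{L,\kappa}\|\eta\|_{L^2(\nu_L)}^{2-\kappa}.
$$

These bounds give (c) for large $L$. ∎

**Lemma 4.** *For typical $Y$, every compact $K\subset\{\rho>0\}$ and every $q$, the only $A\in V_{K,q}$ with $\sigma_\mu(A\circ Y)=0$ are the constants.*

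*Proof.* It suffices to consider the countably many $K$ that are finite unions of closed rational cubes. Fix one, fix $q$, and put $V=V_{K,q}$.

By (a) and Lemma 1,

$$
\mathbb E\|\rho_{\nu_i}-\rho\|_\infty\le C\int_{|k|\le N}\mathbb E|\hat\rho_{\nu_i}-\hat\rho|\,dk+CN^{m/2-\beta}.
$$

Let $i\to\infty$ and then $N\to\infty$. After passing to a subsequence, which preserves Lemma 3, we have $\rho_{\nu_i}\to\rho$ uniformly almost surely.

*Step 1: a degenerate observable is also degenerate for the $\nu_i$.* Suppose $\rho>0$ on $K$. Let $A=A_0+p$, with $A_0\in L^2(K)$ and $p$ a polynomial, satisfy $\sigma_\mu(A\circ Y)=0$. Cut off $p$ smoothly away from $Y(M)\cup K$, so that $A\in L^2$.

The operator $\sum_t\Gamma_t$ for $\mu$ is nonnegative, so it annihilates $A$. By Lemma 2,

$$
\rho\,\big(A-\langle A\circ Y\rangle\big)=-\sum_{t\ne0}\Gamma_tA\in H^a .
$$

Near $K$ the function $1/\rho$ is Hölder, and multiplication by a Hölder function preserves $H^a$ for small $a>0$. As $\rho\in H^\beta$, we conclude that $A\in H^a$ after decreasing $a$.

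The mollifications $A_\delta$ of $A$ then satisfy

$$
\|A-A_\delta\|\le C\delta^a,\qquad\sigma_\mu(A_\delta\circ Y)\le C\delta^a,\qquad\|A_\delta\circ Y\|_{\rm Lip}\le C\delta^{-1-m/2}.
$$

Apply (c) with $a(1-\kappa)>\kappa(1+m/2)$ and let $\delta\to0$. The left side of (c) is continuous in $A\in L^2$ by Lemma 2. Hence, for all large $i$,

$$
\sigma_{\nu_i}(A\circ Y)=0,\qquad\nu_i(A\circ Y)=\mu(A\circ Y). \tag{10}
$$

*Step 2: each new measure imposes a new constraint.* For $i\le j$ set

$$
E_{i,j}=\{A\in V:\ \sigma_{\nu_i}(A\circ Y)=0,\ \ \nu_i(A\circ Y)=\dots=\nu_j(A\circ Y)\}.
$$

This space depends only on $Y|_{\Lambda_j}$. It is the kernel of a nonnegative quadratic form depending measurably on $Y$, so the events below are measurable.

Write $\nu=\nu_{j+1}$. We claim that almost surely, if $\rho_\nu>0$ on $K$ and $E_{i,j+1}=E_{i,j}$, then $E_{i,j}$ consists of constants.

Let $O=\mathbb R^d\setminus\Lambda_j$, so that $\nu(O)=1$. Call $l$ *free* if $\psi_l$ is supported in $O$, and condition on all the other $\xi_l$. This fixes $E_{i,j}$. If it contains a nonconstant $A=A_0+p$, fix one such $A$. The number $c_0=\nu_j(A\circ Y)$ is also fixed.

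By Fubini's theorem, it suffices to show that the event

$$
\nu(A\circ Y)=c_0\quad\text{and}\quad\rho_\nu>0\text{ on }K \tag{11}
$$

has conditional probability zero. We use a level-set argument familiar from Malliavin calculus [21].

For a free $l$ and a coordinate vector $e$ of $\mathbb R^m$, consider the line $Y_\tau=Y+\tau e\psi_l$. As distributions,

$$
(Y_{\tau_2})_*\nu-(Y_{\tau_1})_*\nu=-\int_{\tau_1}^{\tau_2}\partial_e\,(Y_\tau)_*(\psi_l\nu)\,d\tau .
$$

Since $\beta>1$, Lemma 1 shows that on almost every such line the integrand is locally integrable with values in $L^2$. Thus $\tau\mapsto\nu(A\circ Y_\tau)$ is absolutely continuous, and its derivative vanishes almost everywhere on each level set. Almost surely on (11), therefore,

$$
\int A\,\nabla Y_*(\psi\nu)\,dy=0 \tag{12}
$$

for every free $\psi=\psi_l$. By (P2) and the uniformity in Lemma 1, (12) extends to all $\psi\in C_c^\infty(O)$.

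Take $\psi=\chi\cdot(w\circ Y)$, with $0\le\chi\in C_c^\infty(O)$ and $w\in C_c^\infty(\mathbb R^m)$. Writing $\rho_\chi$ for the density of $Y_*(\chi\nu)$, we get

$$
\int A\,\nabla(w\rho_\chi)\,dy=0 .
$$

Since $\beta>m/2$, the space $H^\beta$ is an algebra. Any test function supported in $\{\rho_\chi>0\}$ is thus an $H^\beta$ limit of functions $w\rho_\chi$. It follows that $\nabla A=0$ on $\{\rho_\chi>0\}$.

Choose a fixed sequence $\chi_n\uparrow1_O$. Then $I_s((1-\chi_n)\nu)\to0$. By Lemma 1 and monotonicity, $\rho_{\chi_n}\to\rho_\nu$ uniformly almost surely. So $A$ is constant on each component of $\{\rho_\nu>0\}$.

Each component is bounded, and $\rho_\nu$ vanishes on its boundary. It therefore contains an open set outside $K$, where $A=p$. This forces $p$ to be constant and $A=p$ on every component, hence on $K$. That contradicts the choice of $A$ and proves the claim.

*Step 3: conclusion.* Let $A$ be as in Step 1. Choose $i$ so large that (10) holds from $i$ onward and $\rho_{\nu_j}>0$ on $K$ for all $j\ge i$. Then $A\in E_{i,j}$ for every $j\ge i$.

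By (8), $E_{i,i}$ is finite dimensional. The decreasing sequence $E_{i,j}$ must therefore have two equal consecutive terms. Step 2 shows that $A$ is constant. ∎

### 3.4. The conjugate variable

*Proof of Theorem 2.* Let $V_0$ be the complexified orthogonal complement of the constants in $V_{K,q}$. The operators $G_t=G_t^\mu$ annihilate constants and map into $V_0$. Restrict them to $V_0$.

By (8), $G(1)$ is Fredholm of index zero. By Lemma 4 it is injective, hence invertible. The analytic Fredholm theorem [22, Theorem VI.14] shows that $G(z)^{-1}$ is meromorphic on an annulus around the unit circle.

There is therefore a scalar polynomial $Q$, with all its zeros on that circle, such that $Q(z)G(z)^{-1}$ is analytic on a possibly thinner annulus. Let $N$ be its degree.

For $t\ge0$, define $h_t\in V_0$ by $(A,h_t)_V=R_A(t)$. This is possible because constants have zero response. Theorem 1 gives $\|h_t\|_V\le C\theta^t$.

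Equation (4) imposes no condition at negative times. By Hermite interpolation, we may choose $h_{-N},\dots,h_{-1}\in V_0$ so that

$$
h(z)=\sum_{t\ge-N}h_tz^t
$$

vanishes at the zeros of $Q$, with their multiplicities. Then $b(z)=G(z)^{-1}h(z)$ is analytic near the unit circle. Its Laurent coefficients $b_k$ decay exponentially and satisfy

$$
\sum_kG_{t-k}b_k=h_t\qquad(t\ge0).
$$

The $G_t$, and the $h_t$ with $t\ge0$, are real. We may thus replace each $b_k$ by its real part.

Since $\rho$ is bounded, the series defining $B$ converges in $L^2(\mu)$. For $t\ge0$,

$$
\langle A(y_t)B\rangle=\sum_k(A,G_{t-k}b_k)_V=(A,h_t)_V=R_A(t).\qquad∎
$$

### 3.5. The dissipative baker map

For the baker map of [6], $\mu=dx_1\times\lambda(dx_2)$ with $\lambda$ singular. Take

$$
Y=x_1\cos\omega+x_2\sin\omega,\qquad0<\omega<\pi/2,
$$

and kick along $(\cos\omega,\sin\omega)$, so that $Y$ is translated by $\varepsilon$.

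Let $\lambda_\omega$ be the law of $x_2\sin\omega$. The observed law is its convolution with the uniform law on $[0,\cos\omega]$. It has a bounded density $\rho$, in agreement with [6]. However,

$$
r_0=-\rho'=\frac{\lambda_\omega(\,\cdot-\cos\omega)-\lambda_\omega}{\cos\omega}
$$

is a nonzero singular measure.

For any $B\in L^1(\mu)$, the measure $Y_*(B\mu)$ is absolutely continuous. Hence no integrable $B$ represents the response of all smooth $A$, even at $t=0$. Nor is there a first-order expansion in total variation. The existence of a projected density does not imply either conclusion.

### 3.6. A toral map with transverse contraction

Let $M=\mathbb T^N\times S^1$ and $f(x,z)=(Lx,F(z))$. Here $L$ is a hyperbolic automorphism, and $F(z)=\lambda z$ near $z=0$ with $0<\lambda<1$. The SRB measure is Lebesgue measure on $\mathbb T^N\times\{0\}$, so $D=N$. Take $X=\partial_z$ and $m=1$.

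Consider those $Y$ for which $Y(\cdot,0)$ is a Morse function with distinct critical values and $\partial_zY\ne0$ at its critical points. They form an open dense set, which has positive probability by (P2).

*The exponent in Theorem 1 is optimal.* By the Morse lemma with a parameter, the density just after the kick has the form

$$
(c(\varepsilon)-y)_+^{N/2-1}\,W(y,\varepsilon)
$$

near its upper endpoint. Here $W$ is smooth and positive, and $c'(0)\ne0$. Its $n$-th derivative in $\varepsilon$ has a localized Fourier transform of size $|k|^{n-N/2}$. This derivative belongs to $H^\alpha$ only if $\alpha<(N-1)/2-n$.

*Theorem 2 fails at $D=3$.* We have $r_0=-v'$, where $v$ is the density of $Y_*(\partial_zY\,\mu)$. For $N=3$ there is a saddle, with a value $c$ at which $\rho(c)>0$.

In Morse coordinates, $Y-c=\pm(w_1^2+w_2^2-w_3^2)$. Polar coordinates in $(w_1,w_2)$ give

$$
v(y)=\text{smooth}+(\pm(c-y))_+^{1/2}\,W(y),
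$$

with $W$ smooth and $W(c)\ne0$. Thus $r_0$ is not square integrable near $c$. But $\rho$ is bounded, so (4) would give $|R_A(0)|\le C\|A\|$ for smooth $A$ supported near $c$. This is a contradiction.

*The compact set $K$ is needed.* For $N=4$, both $\rho$ and $v$ vanish linearly at the upper endpoint, with nonzero slopes. Hence $\int r_0^2/\rho=\infty$. A single $B\in L^2(\mu)$ valid for all $K$ would make this integral at most $\langle B^2\rangle$.

*The conjugate variable is not determined by $\mu$ and $X$.* For every $N$,

$$
R_A(t)=\lambda^tR_A(0).
$$

Neither $\mu$ nor the motion on the attractor depends on $\lambda$. Thus $B$ must in general depend on the tangent dynamics, however large the dimension. This disproves the strongest reading of [6], in which the invariant measure and the motion on it always determine the response.

## 4. Conclusions

For typical observations of a hyperbolic attractor of sufficiently large dimension, projection restores an exact FDT. Both terms of Ruelle's formula are represented by a correlation with one square-integrable function of the observed trajectory. For a scalar observation the condition is $D>3$, and it cannot be weakened to $D\ge3$. Under the same condition the impulse response exists in total variation and decays exponentially.

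The conjugate variable depends on the tangent dynamics, as Section 3.6 shows it must. Once found, it serves for every time and every observable in $V_{K,q}$. In particular, fluctuations bound the response through (5).

The results concern typical observations and do not decide the question for a prescribed coordinate. They do not cover the Hénon map, which is not uniformly hyperbolic. We do not know whether the condition $D>2m$ is needed when $m\ge3$.
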